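\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\title{A Short Proof of the Approximation Theorem for Forward
Self-Similar Solutions to the 3D Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hounkpe and Seregin obtained forward self-similar solutions to the 3D
Navier-Stokes system as singular limits of solutions to two Lam\'e type
parabolic systems. We give a short self-contained proof that uses only the
stationary equation for the profile. It also yields pointwise decay that is
uniform in the penalty parameter, so the passage to the limit reduces to the
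Arzel\`a-Ascoli theorem.
\end{abstract}

\section{Introduction}

Let $u_0\in C^\infty(\R^3\setminus\{0\})$ be a divergence free
$(-1)$-homogeneous vector field of any size. H.~Jia and V.~\v{S}ver\'ak
\cite{JS} showed that the Cauchy problem
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \dv u=0,\qquad
u|_{t=0}=u_0
\end{equation}
has a solution of the form
\begin{equation}\label{ss}
u(x,t)=\frac1{\sqrt t}\,U\Big(\frac x{\sqrt t}\Big),\qquad
p(x,t)=\frac1t\,P\Big(\frac x{\sqrt t}\Big).
\end{equation}
With $L=-\Delta-\frac12x\cdot\nabla-\frac12$, the equations for $U$ and $P$ are
\begin{equation}\label{Leray}
LU+U\cdot\nabla U+\nabla P=0,\qquad \dv U=0\qquad\mbox{in }\R^3.
\end{equation}

F.~Hounkpe and G.~Seregin \cite{HS} approximated such solutions by
self-similar solutions of
$\partial_tu-\Delta u-\kappa\nabla\dv u+N(u)=0$ with $\kappa\to\infty$. They
considered two nonlinearities, which we write together as
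\begin{equation}\label{N}
N(u)=\dv G(u)-\frac{1-\theta}2\,u\dv u,\qquad
G(u)=u\otimes u+\frac\theta2|u|^2I,\qquad\theta\in\{0,1\}.
\end{equation}
The choice $\theta=0$ gives Temam's expression
$u\cdot\nabla u+\frac12u\dv u$, see \cite{Tem}. In both cases,
\begin{equation}\label{cancel}
N(u)\cdot u=\frac{1+\theta}2\dv(|u|^2u).
\end{equation}
Throughout the paper, $u_0$ is as above and
$$V=e^\Delta u_0,\qquad M=\|u_0\|_{L^{3,\infty}(\R^3)},\qquad E=M^2+M^4.$$

\begin{definition}\label{profile}
For $\kappa\geq0$, a $\kappa$-profile is a field $U^\kappa=V+W^\kappa$, with
$W^\kappa\in H^1(\R^3)$, that satisfies in the sense of distributions
\begin{equation}\label{eq}
LU^\kappa-\kappa\nabla\dv U^\kappa+N(U^\kappa)=0\qquad\mbox{in }\R^3.
\end{equation}
\end{definition}

The solutions considered in \cite{HS} are smooth, and $W^\kappa$ and
$\nabla W^\kappa$ are $O(|x|^{-3})$ for them. So they are $\kappa$-profiles.
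The limit will belong to the following class, introduced in \cite{BSS}.

\begin{definition}\label{weak}
Let $v=e^{t\Delta}u_0$. A field $u=v+w$ is a global weak
$L^{3,\infty}$-solution to \eqref{NS} if the following holds for every $T>0$.
The field $w$ is divergence free, belongs to
$L_\infty(0,T;L_2)\cap L_2(0,T;H^1)$, and is weakly continuous in $L_2$ on
$[0,T]$. With some $p\in L_{3/2,\rm loc}$, the field $u$ satisfies the
equations in the sense of distributions and the local energy inequality in
$\R^3\times]0,T[$. Finally, for $0\leq t\leq T$,
\begin{equation}\label{globen}
\|w(\cdot,t)\|_{L_2}^2+2\int_0^t\!\!\int_{\R^3}|\nabla w|^2\,dx\,ds\leq
2\int_0^t\!\!\int_{\R^3}v\otimes(v+w):\nabla w\,dx\,ds.
\end{equation}
\end{definition}

Our first statement supplies the approximating solutions.

\begin{theorem}\label{Decay}
A $\kappa$-profile exists for each $\kappa\geq0$. Every $\kappa$-profile is
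smooth and satisfies, for all multi-indices $\alpha$ and all $x\in\R^3$,
\begin{equation}\label{decay}
|\partial^\alpha W^\kappa(x)|\leq\frac{C(\alpha,u_0)}{(1+|x|)^{3+|\alpha|}},
\qquad
\kappa|\partial^\alpha\dv W^\kappa(x)|\leq
\frac{C(\alpha,u_0)}{(1+|x|)^{2+|\alpha|}}.
\end{equation}
The constants do not depend on $\kappa$. Moreover,
$U^\kappa(x)-u_0(x)=O(|x|^{-3})$ as $|x|\to\infty$.
\end{theorem}

The next two statements contain the main results of \cite{HS}, namely
Theorems 1.7 and 1.8 there.

\begin{theorem}\label{Uniform}
There is a universal constant $c$ such that every $\kappa$-profile satisfies
\begin{gather}
\|W^\kappa\|_{L_2}^2+\|\nabla W^\kappa\|_{L_2}^2
+\kappa\|\dv U^\kappa\|_{L_2}^2\leq c(M^2+M^4),\label{H1}\\
\|\kappa\dv U^\kappa\|_{L_2}^2\leq c(M^2+M^4)^2.\label{pen}
\end{gather}
In addition,
\begin{equation}\label{Hm}
\|W^\kappa\|_{H^m}+\kappa\|\dv W^\kappa\|_{H^m}\leq C(m,M),\qquad m=0,1,2,\dots
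\end{equation}
In particular,
$\|\nabla^2W^\kappa\|_{L_2}^2+\kappa^2\|\nabla\dv W^\kappa\|_{L_2}^2\leq C(M)$.
\end{theorem}

\begin{theorem}\label{Convergence}
Any sequence of $\kappa$-profiles with $\kappa\to\infty$ has a subsequence
along which
\begin{equation}\label{conv}
W^\kappa\to W,\qquad -\kappa\dv W^\kappa\to P-\frac\theta2|U|^2
\end{equation}
strongly in $H^m(\R^3)$ for every $m$. Here $U=V+W$ and $P$ form a smooth
solution to \eqref{Leray}, and

{\rm(i)} $|\partial^\alpha W(x)|\leq C(\alpha,u_0)(1+|x|)^{-3-|\alpha|}$ for
all $\alpha$ and $x$;

{\rm(ii)} formulae \eqref{ss} define a global weak $L^{3,\infty}$-solution to
\eqref{NS}.
\end{theorem}

\begin{remark}
In \cite{HS}, the decay constants for $W^\kappa$ depend on $\kappa$, the
velocity converges in $H^2$, and the pressure converges weakly in $H^1$. The
sign in \eqref{conv} is the one dictated by \eqref{Leray}; in \cite{HS}, the
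letter $P$ is used for the limit of $\kappa\dv W^\kappa$. That paper also has
auxiliary existence theorems for data that are not homogeneous or not
divergence free. We neither use nor reprove them.
\end{remark}

The proof in \cite{HS} goes through the Cauchy problem. It rests on a theory
of weak $L^{3,\infty}$-solutions to the penalised systems, on four auxiliary
non-stationary Stokes problems, on $\varepsilon$-regularity near the initial
time \cite{Hou}, and on the Leray-Schauder degree. The decay of the limit is
quoted from \cite{JS}. None of these ingredients is needed here. We use two
energy estimates and the fact that, after the Fourier transform, the linear
part of \eqref{eq} is an ordinary differential equation along rays. This
equation controls the penalty term and all derivatives. It also shows that
$\widehat{W^\kappa}$ satisfies Mikhlin's condition
$|\nabla^j\widehat{W^\kappa}|\leq C|\xi|^{-j}$, from which \eqref{decay}
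follows at once.

Several ideas come from earlier work on the incompressible system. Korobkov
and Tsai \cite{KT} were the first to construct solutions to \eqref{Leray} from
an $H^1$ bound. Bradshaw and Tsai \cite{BT} obtained the bound directly, by
replacing $V$ with a small background field, and combined it with Galerkin's
method. Lai, Miao, and Zheng \cite{LMZ26} take as background the projected
heat extension of data cut off in space. We cut off in amplitude instead, as
Calder\'on \cite{Cal} did and as is done for the evolution problem in
\cite{BSS,HS}. This is what produces the constant $M^2+M^4$. The use of a
weighted $L_2$ estimate as the first step towards decay is due to Lai, Miao,
and Zheng \cite{LMZ19,LMZ21}; see also \cite{LZZ}, where it is combined with
artificial compressibility in higher dimensions. Those papers continue with
estimates of the Oseen kernel, and \cite{LMZ21,LMZ26} reach the rate
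$|x|^{-3}$ for data of finite smoothness by a separate argument that removes a
logarithm. Formula \eqref{duhamel} below is the Fourier transform of the
Duhamel formula used in \cite{JS,HS}. Commuting with the fields
$x_i\partial_j$ is the standard vector field method, and Lemma~\ref{symbol} is
classical. Our contribution is to combine these tools so that one argument
covers all derivatives, all $\kappa$, and both nonlinearities.

\section{Preliminaries}

All function spaces are taken over $\R^3$, and $\|\cdot\|_q$ is the norm of
$L_q$. Constants $c$ are universal, apart from their dependence on orders of
derivatives and on exponents. Constants $C$ may depend on $u_0$ as well. No
constant depends on $\kappa$ or on the choice of a profile. We set
$\rho(x)=(1+|x|^2)^{1/2}$ and $\chi_R(x)=\chi(x/R)$, where $\chi\in C_0^\infty$
equals $1$ near the origin. The Leray projector $\mathbb P$ is bounded in
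$L_q$ for $1<q<\infty$.

We have $LV=0$, $\dv V=0$, and the standard bounds
\begin{equation}\label{V}
\|V\|_{L^{3,\infty}}+\|\nabla^jV\|_q\leq cM\quad(3<q\leq\infty),\qquad
|\nabla^jV|\leq C\rho^{-1-j}.
\end{equation}
The first is Young's inequality for weak Lebesgue spaces. For the second, note
that $e^\Delta(\chi u_0)$ is a Schwartz function, and that in
$e^\Delta((1-\chi)u_0)$ the derivatives can be put on the data. It follows that
\begin{equation}\label{Vu0}
|V(x)-u_0(x)|=\Big|\int_0^1t^{-3/2}(\Delta V)(x/\sqrt t)\,dt\Big|\leq C|x|^{-3}.
\end{equation}
H\"older's inequality in Lorentz spaces and the embedding
$\dot H^1\subset L^{6,2}$, see \cite{ON}, give
$\|f\varphi\|_2\leq c\|f\|_{L^{3,\infty}}\|\nabla\varphi\|_2$. By duality,
\begin{equation}\label{oneil}
\|fg\|_{\dot H^{-1}}\leq c\|f\|_{L^{3,\infty}}\|g\|_2.
\end{equation}

By testing an equation with $\psi Y$, we mean testing it with $\chi_R\psi Y$
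and letting $R\to\infty$. Here $Y\in H^1$, and $\psi$ is smooth with $\psi$,
$\nabla\psi$, $x\cdot\nabla\psi$ bounded. Terms in $H^{-1}$ pass to the limit.
Since $x\cdot\nabla\chi_R$ is uniformly bounded and tends to zero pointwise,
integration by parts gives
\begin{equation}\label{drift}
-\frac12\int(x\cdot\nabla Y+Y)\cdot\chi_R\psi Y\,dx\to
\frac14\int(\psi+x\cdot\nabla\psi)|Y|^2\,dx.
\end{equation}

Next, put
$$[f]_k=\sum_{|\beta|=|\gamma|\leq k}|x^\beta\partial^\gamma f|,$$
which is pointwise comparable with $\sum_{j\leq k}|x|^j|\nabla^jf|$. The
operators $x^\beta\partial^\gamma$ in this sum span the same space as the
products of at most $k$ fields $x_i\partial_j$. They commute with dilations,
and $[fg]_k\leq c[f]_k[g]_k$. The Fourier transform maps their span onto
itself, as it turns $x_i\partial_j$ into $-\xi_j\partial_i-\delta_{ij}$. These
derivatives may be computed away from the origin whenever the results are
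locally integrable in $\R^3$, because $x_i\partial_j\chi_R$ stays bounded as
$R\to0$.

We say that $f\in X_k$ if
$$\rho^{\min(j,k)}\nabla^jf\in L_2\qquad\mbox{for all }j\geq0.$$
By Leibniz's rule, this means that $x^\beta\partial^\gamma f\in H^m$ for
$|\beta|=|\gamma|\leq k$ and all $m$. By Plancherel's theorem, it means that
$\rho^m[\hat f]_k\in L_2$ for all $m$. The corresponding families of norms are
equivalent.

The following fact is classical, cf.\ \cite[Ch.~VI, \S4]{St}.

\begin{lemma}\label{symbol}
Let $b>-3$, and let $f\in C^\infty(\R^3\setminus\{0\})$ satisfy
$|\nabla^jf|\leq C_j|x|^{b-j}$ for all $j$. Then, away from the origin,
$|\nabla^j\hat f|\leq C_j'|\xi|^{-3-b-j}$ for all $j$, where $C_j'$ depends
only on $b$, $j$, and finitely many $C_i$.
\end{lemma}

\begin{proof}
Replacing $f$ by $x^\gamma f$, we may assume that $j=0$. If $2n>b+3$, then
$$|\hat f(\xi)|\leq\|\chi_Rf\|_1+|\xi|^{-2n}\|\Delta^n((1-\chi_R)f)\|_1
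\leq C'R^{b+3}\big(1+(R|\xi|)^{-2n}\big).$$
Take $R=1/|\xi|$.
\end{proof}

All the linear theory that we need is contained in one statement.

\begin{pro}\label{linear}
Let $W\in L_2$ and $F\in H^{-1}$ satisfy $LW-\kappa\nabla\dv W+F=0$. Then, for
every real $m\geq0$ and every integer $k\geq0$,
\begin{gather}
\|\nabla W\|_{H^m}+\kappa\|\dv W\|_{H^m}\leq
c\big(\|F\|_{\dot H^{-1}}+\|F\|_{H^{m-1}}\big),\label{lin1}\\
\|\rho^m[\hat W]_k\|_q\leq c\|\rho^m[\hat F]_k\|_q,\qquad q=2,\infty.\label{lin2}
\end{gather}
In particular, $F\in X_k$ implies $W\in X_k$.
\end{pro}

\begin{proof}
The Fourier transform turns $L$ into $|\xi|^2+\frac12\xi\cdot\nabla+1$. The
projection $\Pi=\xi\otimes\xi/|\xi|^2$ is constant along rays. Hence the
equation splits into two equations of the form
\begin{equation}\label{ode}
\nu r^2y+\frac r2\,\partial_ry+y=f,\qquad r=|\xi|.
\end{equation}
In the first, $y=(I-\Pi)\hat W$, $f=-(I-\Pi)\hat F$, and $\nu=1$. In the
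second, $y=\Pi\hat W$, $f=-\Pi\hat F$, and $\nu=1+\kappa$. On almost every
ray, $y$ and $f$ are square integrable near $r=0$ with respect to $r^2dr$, and
$$\partial_r(r^2e^{\nu r^2}y)=2re^{\nu r^2}f.$$
The right-hand side is integrable near $0$, so $r^2y$ has a limit as $r\to0$.
Square integrability forces this limit to be zero. Integrating from $0$, we
find that $r^3|y|^2\to0$ as $r\to0$ and that
\begin{equation}\label{duhamel}
\hat W(\xi)=-\int_0^1S(\sqrt{1-s}\,\xi)\,\hat F(\sqrt s\,\xi)\,ds,\qquad
S=e^{-|\xi|^2}(I-\Pi)+e^{-(1+\kappa)|\xi|^2}\Pi.
\end{equation}

To prove \eqref{lin1}, let $\eta=(m+1+|\xi|^2)^m$, so that
$\xi\cdot\nabla\eta\leq2|\xi|^2\eta$. Multiply \eqref{ode} by $\eta\bar y$,
take the real part, and integrate over $|\xi|<R$. The boundary term on
$|\xi|=R$ is non-negative, and so
$$\int_{|\xi|<R}\Big(\nu|\xi|^2+\frac14-\frac12|\xi|^2\Big)\eta|y|^2\,d\xi\leq
\int_{|\xi|<R}\eta|f||y|\,d\xi.$$
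Since $\nu\geq1$, Cauchy's inequality and the limit $R\to\infty$ give
$$\nu\big\|\eta^{1/2}|\xi|\,y\big\|_2\leq2\big\|\eta^{1/2}|\xi|^{-1}f\big\|_2.$$
This implies \eqref{lin1}, because $|\xi\cdot\hat W|=|\xi||\Pi\hat W|$.

To prove \eqref{lin2}, note that $[\Pi]_k$ is bounded and that $[\,\cdot\,]_k$
commutes with dilations. Hence $[S]_k\leq ce^{-|\xi|^2/2}$ for all
$\kappa\geq0$. As $\rho(\xi)\leq\rho(\sqrt{1-s}\,\xi)\,\rho(\sqrt s\,\xi)$,
formula \eqref{duhamel} yields
$$(\rho^m[\hat W]_k)(\xi)\leq c\int_0^1(\rho^m[\hat F]_k)(\sqrt s\,\xi)\,ds.$$
It remains to apply Minkowski's inequality, since
$\int_0^1s^{-3/(2q)}ds\leq4$.
\end{proof}

\section{Uniform Estimates}\label{sec3}

This section contains the proof of Theorem \ref{Uniform}. Here and in the next
section, $U=V+W$ is an arbitrary $\kappa$-profile and $F=N(U)$. Thus
$\dv U=\dv W$ and
\begin{equation}\label{W}
LW-\kappa\nabla\dv W+F=0.
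\end{equation}

\paragraph{Part I [Energy estimate].}
We first split $V=A+D$, with $A$ small in $L_6$ and $D\in H^1$. If $M=0$, take
$A=D=0$. Otherwise, write $u_0=\sigma/r$, where $r=|x|$ and
$\sigma=\sigma(x/r)$. Then $\int_{S^2}|\sigma|^3=3M^3$. For $\lambda>0$, put
$$a=\frac{\sigma}{r+\lambda|\sigma|},\qquad
h=u_0-a=\frac{\lambda|\sigma|\sigma}{r(r+\lambda|\sigma|)}.$$
In polar coordinates, one computes
$$\|a\|_q^q=c\lambda^{3-q}M^3\quad(q=4,6),\qquad\|h\|_2^2=3\lambda M^3,\qquad
|h+x\cdot\nabla h|=|\partial_r(rh)|\leq|h|.$$
Let $A=\mathbb Pe^\Delta a$ and $D=\mathbb Pe^\Delta h$. Both fields are
divergence free, and $A+D=\mathbb PV=V$. The Fourier form of $L$ shows that
$$LA=-LD=\tfrac12\mathbb Pe^\Delta(h+x\cdot\nabla h).$$
Choosing $\lambda=M/\varepsilon^2$, we obtain
\begin{equation}\label{A}
\|A\|_6\leq c\varepsilon,\qquad\|A\|_4^4\leq c\varepsilon^2M^2,\qquad
\|D\|_{H^1}^2+\|LA\|_2^2\leq c\varepsilon^{-2}M^4.
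\end{equation}

In terms of $Y=U-A=W+D$, equation \eqref{eq} reads $\mathcal E(Y)=0$, where
$$\mathcal E(Y)=LY-\kappa\nabla\dv Y+N(A+Y)+LA.$$
Let us test $\mathcal E(Y)$ with $Y$, for an arbitrary $Y\in H^1$. Since
$\dv A=0$,
$$N(A+Y)=N(Y)+\dv\big(G(A+Y)-G(Y)\big)-\frac{1-\theta}2A\dv Y.$$
The term $N(Y)$ contributes nothing, by \eqref{cancel}. Also,
$|G(A+Y)-G(Y)|\leq c(|A||Y|+|A|^2)$. So \eqref{drift} gives
\begin{multline*}
\langle\mathcal E(Y),Y\rangle\geq\|\nabla Y\|_2^2+\frac14\|Y\|_2^2
+\kappa\|\dv Y\|_2^2\\
-c\big(\|A\|_6\|Y\|_3+\|A\|_4^2\big)\|\nabla Y\|_2-\|LA\|_2\|Y\|_2.
\end{multline*}
Fix $\varepsilon$ to be a sufficiently small universal constant. By \eqref{A},
the embedding $H^1\subset L_3$, and Young's inequality,
\begin{equation}\label{coercive}
\langle\mathcal E(Y),Y\rangle\geq\frac18\|Y\|_{H^1}^2+\kappa\|\dv Y\|_2^2-cE
\qquad\mbox{for all }Y\in H^1.
\end{equation}
For $Y=W+D$ the left-hand side vanishes, and \eqref{H1} follows from \eqref{A}.

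\paragraph{Part II [Penalty term].}
By \eqref{V} and \eqref{H1}, $\|U\|_4+\|U\|_{L^{3,\infty}}\leq cE^{1/2}$.
Therefore, \eqref{N} and \eqref{oneil} imply
$$\|F\|_{\dot H^{-1}}\leq c\|U\|_4^2+c\|U\|_{L^{3,\infty}}\|\dv W\|_2\leq cE.$$
Now \eqref{pen} is the case $m=0$ of \eqref{lin1}.

\paragraph{Part III [Higher derivatives].}
Write $F=N(W)+F_0$. The remainder $F_0$ is a sum of products of the types
$V\nabla W$, $W\nabla V$, and $V\nabla V$. Using \eqref{V} with $q=\infty$ for
the first two types and $q=4$ for the third, we get
$$\|F_0\|_{H^n}\leq C(n,M)(1+\|W\|_{H^{n+1}}),\qquad n=0,1,\dots$$
For the quadratic term, Sobolev's inequalities give
\begin{gather*}
\|N(W)\|_{H^{-1/2}}\leq c\|N(W)\|_{3/2}\leq c\|W\|_{H^1}^2,\\
\|N(W)\|_2\leq c\|W\|_6\|\nabla W\|_3\leq c\|W\|_{H^{3/2}}^2,\\
\|N(W)\|_{H^n}\leq c\|W\|_{H^{n+1}}^2,\qquad n\geq1.
\end{gather*}
Apply \eqref{lin1} with $m=\frac12,1,2,3,\dots$ in turn. Each time, the
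right-hand side is bounded in terms of $M$ by the preceding step. This proves
\eqref{Hm} and Theorem \ref{Uniform}. In particular, $W$ is smooth and has
bounded derivatives. \qed

\section{Uniform Decay}\label{sec4}

We now prove the estimates of Theorem \ref{Decay}. In this section, every
assertion that a function belongs to $L_q$ or $X_k$ includes a bound on each
of the relevant norms by a constant $C$.

\paragraph{Part I [$F\in X_1$].}
By \eqref{V} and \eqref{Hm}, and since $\rho^{-2}\in L_2$, we have
\begin{equation}\label{F0}
\rho\nabla^nF_0\in L_2\qquad\mbox{for all }n.
\end{equation}
For $0<\delta\leq1$, let $\phi=\rho/(1+\delta\rho)$. Then
$\frac12\leq\phi\leq\rho$, $|\nabla\phi|\leq1$, and $x\cdot\nabla\phi\geq0$.
Each derivative of $\phi$ of positive order is bounded uniformly in $\delta$.
Test \eqref{W} with $\phi^2W$. By \eqref{drift} and \eqref{cancel},
\begin{align*}
\langle LW,\phi^2W\rangle&\geq\|\nabla(\phi W)\|_2^2
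-\||\nabla\phi|W\|_2^2+\tfrac14\|\phi W\|_2^2
\geq\tfrac14\|\phi W\|_2^2-\|W\|_2^2,\\
-\kappa\langle\nabla\dv W,\phi^2W\rangle
&\geq2\kappa\int\phi\,(W\cdot\nabla\phi)\dv W\,dx
\geq-2\kappa\|\dv W\|_2\|\phi W\|_2,\\
\langle N(W),\phi^2W\rangle&=-(1+\theta)\int\phi\,(W\cdot\nabla\phi)|W|^2dx
\geq-2\|W\|_4^2\|\phi W\|_2.
\end{align*}
Consequently,
$$\tfrac14\|\phi W\|_2^2\leq\|W\|_2^2+
\big(2\kappa\|\dv W\|_2+2\|W\|_4^2+\|\rho F_0\|_2\big)\|\phi W\|_2,$$
and $\|\phi W\|_2\leq C$ by Theorem \ref{Uniform}. Integration by parts then
gives
$$\int\phi|\partial^\alpha W|^2dx=
\Big|\int W\cdot\partial^\alpha(\phi\,\partial^\alpha W)\,dx\Big|
\leq c\|\phi W\|_2\|W\|_{H^{2|\alpha|}}\leq C.$$
Let $\delta\to0$. All the functions $\rho^{1/2}\nabla^jW$ belong to $L_2$,
hence to $H^1$, hence to $L_4$. Thus $\rho\nabla^nN(W)\in L_2$ for all $n$.
Together with \eqref{F0}, this shows that $F\in X_1$.

\paragraph{Part II [$F\in X_k$ for all $k$].}
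Suppose that $F\in X_k$ for some $k\geq1$. Then $W\in X_k$ by Proposition
\ref{linear}. We claim that
\begin{equation}\label{two}
\rho^{\min(i+1,k)}\nabla^iU\in L_\infty\quad(i\geq0),\qquad
\rho^{\min(j-1,k)}\nabla^jU\in L_2\quad(j\geq1).
\end{equation}
For $V$, both statements follow from \eqref{V}. For $W$, the second is
immediate. To get the first, put $g=\rho^{\min(i+1,k)}\nabla^iW$. Since
$W\in X_k$, the functions $g/\rho$, $\nabla g$, and $\nabla^2g$ belong to
$L_2$. Sobolev's inequality, applied to $\chi_Rg$ with $R\to\infty$, gives
$g\in L_6$. As also $\nabla g\in L_6$, we have $g\in L_\infty$.

Now let $n\geq2$. The derivative $\nabla^nF$ is a sum of products
$\nabla^iU\,\nabla^jU$ with $i+j=n+1$ and $i\leq j$, so that $j\geq2$. The two
exponents in \eqref{two} are then at least $1$. Their sum is $n+1$ if neither
equals $k$, and is at least $k+1$ otherwise. Hence
$\rho^{\min(n,k+1)}\nabla^nF\in L_2$. For $n\leq1$, the same is true because
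$F\in X_1$. Thus $F\in X_{k+1}$.

By induction, $W\in X_k$ and \eqref{two} hold for all $k$. In other words,
\begin{equation}\label{all}
\rho^j\nabla^jW\in L_2,\qquad|\nabla^jU|\leq C\rho^{-1-j}\qquad
\mbox{for all }j\geq0.
\end{equation}

\paragraph{Part III [The sharp rate].}
We show that $[\hat F]_k\in L_\infty$ for every $k$, treating the two terms in
\eqref{N} separately. By \eqref{all}, $|\nabla^jG(U)|\leq C|x|^{-2-j}$. Lemma
\ref{symbol} with $b=-2$ gives
$|\nabla^j\widehat{G(U)}|\leq C|\xi|^{-1-j}$, and therefore
$[\widehat{\dv G(U)}]_k\in L_\infty$. Again by \eqref{all},
$$[U\dv W]_k\leq C\rho^{-2}\sum_{j=1}^{k+1}\rho^j|\nabla^jW|.$$
The right-hand side is a product of two $L_2$ functions, so it is integrable.
Hence $[\widehat{U\dv W}]_k\in L_\infty$ as well.

Estimate \eqref{lin2}, with $m=0$ and $q=\infty$, now shows that $\hat W$ is
smooth away from the origin and
$$|\nabla^j\hat W(\xi)|\leq C|\xi|^{-j}\qquad\mbox{for all }j.$$
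Lemma \ref{symbol}, applied to $\hat W$ with $b=0$, gives
$|\nabla^jW(x)|\leq C|x|^{-3-j}$. For $|x|\leq1$ we use \eqref{Hm}. This proves
the first estimate in \eqref{decay}.

By this estimate and \eqref{all}, the field $\kappa\nabla\dv W=LW+F$ has
derivatives of order $j$ bounded by $C\rho^{-3-j}$. Integrating along rays from
infinity, where $\dv W$ vanishes, we get $\kappa|\dv W|\leq C\rho^{-2}$. This
completes the proof of \eqref{decay}. The last assertion of Theorem
\ref{Decay} follows from \eqref{Vu0}. Existence is proved in the Appendix.

\section{Proof of Theorem \ref{Convergence}}

By \eqref{decay} and the Arzel\`a-Ascoli theorem, there is a subsequence along
which $W^\kappa\to W$ and $-\kappa\dv W^\kappa\to P_0$ locally uniformly with
all derivatives. The limits inherit the bounds \eqref{decay}, which proves (i).
These bounds are square integrable, so the convergence holds in every $H^m$ by
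Lebesgue's theorem. Clearly, $\dv W=0$. Passing to the limit in \eqref{eq}, we
obtain \eqref{Leray} with $P=P_0+\frac\theta2|U|^2\in H^1$.

It remains to check (ii). The pair \eqref{ss} is a smooth solution for $t>0$,
so the local energy inequality holds as an equality. The field
$w(x,t)=t^{-1/2}W(x/\sqrt t)$ is divergence free and satisfies
$$\|w(\cdot,t)\|_2^2=\sqrt t\,\|W\|_2^2,\qquad
\int_0^t\|\nabla w(\cdot,s)\|_2^2\,ds=2\sqrt t\,\|\nabla W\|_2^2.$$
Thus $w$ lies in the energy class. It is continuous in $L_2$ for $t\geq0$, with
$w(\cdot,0)=0$. Finally, testing \eqref{Leray} with $W$ and using $LV=0$, we
find
$$\frac14\|W\|_2^2+\|\nabla W\|_2^2=-\int(U\cdot\nabla V)\cdot W\,dx
=\int V\otimes U:\nabla W\,dx,$$
where $V\otimes U:\nabla W=V_iU_j\partial_jW_i$. After multiplication by
$4\sqrt t$, this is \eqref{globen} with the equality sign. \qed

\section{Appendix: Existence of Forward Self-Similar Solutions}

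Fix $\kappa\geq0$. We solve $\mathcal E(Y)=0$ by Galerkin's method, as in
\cite{BT}, using only \eqref{coercive}. Choose finite-dimensional spaces
$\mathcal V_1\subset\mathcal V_2\subset\dots\subset C_0^\infty$ whose union
contains a dense subset of $H_0^1(B(R))$ for each ball $B(R)$ of integer radius
centred at the origin.

By \eqref{coercive}, $\langle\mathcal E(Y),Y\rangle>0$ on a sphere in $H^1$
whose radius depends only on $M$. By Brouwer's theorem, there is
$Y_n\in\mathcal V_n$ inside this sphere such that
$\langle\mathcal E(Y_n),\varphi\rangle=0$ for all $\varphi\in\mathcal V_n$. A
subsequence converges to some $Y$, weakly in $H^1$ and strongly in
$L_{2,\rm loc}$. Each term of $N(A+Y_n)$ is the product of a strongly and a
weakly convergent factor in $L_{2,\rm loc}$. Hence
$\langle\mathcal E(Y),\varphi\rangle=0$ for all $\varphi\in\bigcup_n\mathcal V_n$.
Since $\mathcal E(Y)\in H^{-1}(B(R))$ for every $R$, it follows that
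$\mathcal E(Y)=0$.

Thus $U^\kappa=A+Y$ solves \eqref{eq}, and $U^\kappa-V=Y-D\in H^1$. So
$U^\kappa$ is a $\kappa$-profile, and the proof of Theorem \ref{Decay} is
complete. \qed

\end{document}
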